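\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\CM}{\mathcal C}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Wr}{\mathrm{Wr}}
\title{Injectivity of the higher symmetric maps for line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Fix $n\ge 3$ and put $c_n=((n-1)\,n!)^{-1/n}$. On a general complex curve $C$ of genus $g$, the map
$$S^n(H^0(C,L))\rightarrow H^0(C,L^n)$$
is injective for all line bundles $L$ of degree at most $g-(c_n+o(1))g^{1-1/n}$. Neither the exponent nor the constant can be improved.
\end{abstract}
\maketitle

\section{Introduction}

The equations of degree $n$ of the image of a curve $C$ under a line bundle $L$ form the kernel of
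$$\mu_n(L):S^n(H^0(C,L))\rightarrow H^0(C,L^n).$$
When the curve and the linear series are both general, the rank of this map is given by Larson's maximal rank theorem \cite{La}. Much less is known when only the curve is general. Teixidor \cite{T} proved that $\mu_2(L)$ is then injective for {\bf every} $L$ of degree at most $g+1$, and gave counterexamples in degree $g+2$. For any $n$ and small Brill--Noether number $\rho=g-(r+1)(g-d+r)$, the strong maximal rank conjecture of Aprodu and Farkas \cite{AF} predicts the dimension of the set of $g^r_d$'s where the rank drops. The work on $\rho>0$ that we have found in the literature concerns $n=2$ (see \cite{FO}, \cite{FJP}, \cite{LOTZ}, \cite{R}, \cite{Li}).

Here we extend Teixidor's theorem to all symmetric powers. In large enough degree, some line bundle has a kernel simply because the source of $\mu_n(L)$ is bigger than the target (see \ref{example}). For $n=2$ this begins near degree $g+\sqrt{g/2}$, well after injectivity has failed. We show that for $n\ge3$ the dimension count gives the true threshold, up to terms of lower order.

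We work over $\C$, and implied constants depend only on $n$.

\begin{Thm}\label{main}{\bf Theorem}
Let $n\ge3$ and $c_n=((n-1)\,n!)^{-1/n}$. Let $d_n(g)$ be the largest integer such that, on a general curve of genus $g$, the map $\mu_n(L)$ is injective for every line bundle $L$ of degree at most $d_n(g)$. Then
$$d_n(g)=g-c_n\,g^{1-1/n}\left(1+O\big(g^{-1/(n(n+5))}\big)\right).$$
\end{Thm}

No restriction is placed on $\rho$. The proof also gives an asymptotic form of the strong maximal rank conjecture in the injective range.

\begin{Thm}\label{cor}{\bf Corollary}
For each $n\ge3$ there is a constant $A$ with the following property. If $r\ge1$, $0\le\rho\le r$ and
$$nd+1-g\ge\big(1+Ar^{-1/(n+5)}\big)\binom{n+r}{n},$$
then $S^nV\to H^0(C,L^n)$ is injective for every $g^r_d$ $(L,V)$ on a general curve of genus $g$.
\end{Thm}

In its range, the conjecture predicts that $nd+1-g\ge\binom{n+r}{n}+\rho$ is enough. We do not prove this, nor do we find the exact value of $d_n(g)$.

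The proof has two parts. Section 2 starts from the cuspidal rational curves of Eisenbud and Harris \cite{EH1} and specializes an arbitrary linear series to the dual of a {\bf general} rational curve. It relies on Wilson's work on the adelic Grassmannian \cite{W1}, \cite{W2} (see \cite{BN} for the link with cusps). Section 3 bounds the equations of these dual curves. There we follow a relation along a chain as in \cite{T}, choose lengths as in the tropical independence method of \cite{JP} and \cite{FJP}, and treat the resulting ties modulo a prime.

\section{Reduction to the case of Brill--Noether number zero}

We say that a space of sections {\em has a relation} if a non-zero form of degree $n$ vanishes on a basis of it. Let $\Pol_m=H^0(\OO_{\PP^1}(m))$ be the polynomials in $z$ of degree at most $m$, and let $\partial=d/dz$. For $U\subset\Pol_{r+s}$ of dimension $r+1$, let $V(U)$ be the span of the Wronskians of $r$ elements of $U$. This $(r+1)$-dimensional space defines the curve dual to $U$. For general $U$ it has degree $r(s+1)$ and $(r+1)s$ cusps, so its Brill--Noether number is zero.

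\begin{Thm}\label{reduction}{\bf Theorem}
Assume that the general curve of genus $g$ has a $g^r_d$ with a relation. Then there are $r'\ge r$ and $s'\ge0$ with
$$r'-s'=d-g,\qquad (r'+1)s'\le g,$$
such that $V(U)$ has a relation for every $U\subset\Pol_{r'+s'}$ of dimension $r'+1$.
\end{Thm}

The proof takes up this section. Put $e=d-g$ and $\OO=\OO_{\PP^1}(e)$, trivialized over $\C$ in the usual way. Germs are analytic.

\begin{Thm}{\bf Definition}
An adelic space $\E$ assigns to each $x\in\PP^1$ a vector space $\E_x$ of meromorphic germs of $\OO$. We require $\E_x=\OO_x$ for almost all $x$ and, for a local parameter $t$ at $x$ and $N\gg0$,
$$t^N\OO_x\subset\E_x\subset t^{-N}\OO_x,\qquad\dim\E_x/t^N\OO_x=N.$$
A section of $\E$ is a meromorphic section of $\OO$ with germs in the $\E_x$. We call $\E$ special if some $(r+1)$-dimensional space of global sections has a relation.
\end{Thm}

Note that an inclusion of adelic spaces is an equality. If $o_0<o_1<\cdots$ are the orders of the elements of $\E_x$, then $o_j=j$ for large $j$. The number $\delta_x=\sum(j-o_j)$ is the largest pole order of a Wronskian of elements of $\E_x$. Put $D(\E)=\sum\delta_xx$, and call its degree the {\em size} of $\E$.

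We have $\OO(-D(\E))\subset\E\subset\OO(D(\E))$. So the adelic spaces of size $\gamma$ form a constructible subset of the projective variety $\mathbb G_\gamma$ of pairs $(D,E)$, where $D$ is effective of degree $\gamma$ and $E\subset H^0(\OO(D)/\OO(-D))$ has dimension $\gamma$.

\begin{Thm}\label{limit}{\bf Lemma}
Let adelic spaces $\E^\nu$ of size $\gamma$ converge to $(D,E)$ in $\mathbb G_\gamma$. Then $E$ defines an adelic space $\E=\lim\E^\nu$ with $D(\E)\le D$. A germ lies in $\E_x$ if and only if it is a limit, locally uniform away from $x$, of sections of $\E^\nu$ on a small disc around $x$. If the $\E^\nu$ are special, so is $\E$.
\end{Thm}

\begin{proof}
Take small disjoint discs around the points of $D$. The subspace defining $\E^\nu$ is the direct sum of the contributions of the discs, and their dimensions are the multiplicities of $D$. Hence the same holds for $E$, which therefore defines an adelic space.

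Let $Q^\nu$ be the monic equation of $D(\E^\nu)$ in one disc. Multiplying by $Q^\nu$ and dividing with remainder by $(Q^\nu)^2$ gives the description of $\E_x$. The product of $Q^\nu$ with a Wronskian of sections of $\E^\nu$ is holomorphic. By the maximum principle this persists in the limit, so $D(\E)\le D$. Finally, having a relation is a closed condition on subspaces of $H^0(\OO(D(\E^\nu)))\cong\Pol_{e+\gamma}$.
\end{proof}

\begin{Thm}\label{start}{\bf Lemma}
Under the hypothesis of \ref{reduction}, there is $\gamma\le g$ such that the special adelic spaces of size $\gamma$ form a family of dimension at least $\gamma$.
\end{Thm}

\begin{proof}
Degenerate to $\PP^1$ with elliptic tails at general points $x_1,\dots,x_g$. The aspect on $\PP^1$ of the limit linear series \cite{EH2} is a space $V\subset\Pol_d$ with a relation. A series of degree $d$ on an elliptic curve cannot have both vanishing orders $d-1$ and $d$ at a point, so $\dim V(-2x_i)\ge r$.

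Hence $V/\prod(z-x_i)$ consists of sections of an adelic space with $\delta_x=1$ at those $x_i$ that are not base points of $V$, and $\delta_x=0$ elsewhere. Its divisor is a general divisor of some degree $\gamma\le g$.
\end{proof}

Let $\CM_\gamma$ be the Calogero--Moser space of pairs $(X,M)$ of $\gamma\times\gamma$ matrices with $MX-XM+1$ of rank one, up to conjugation ($\CM_0$ is a point). We use the following results of Wilson \cite{W2}, with a change of signs. For 3), see also \cite{Be}.

\begin{Thm}\label{wilson}{\bf Theorem}
1) The variety $\CM_\gamma$ is smooth and irreducible. On a dense open set, $X$ is diagonal with distinct entries $x_i$, and $M_{ij}=1/(x_j-x_i)$ for $i\neq j$.

2) There is a bijection $(X,M)\mapsto\E(X,M)$ from $\CM_\gamma$ to the adelic spaces of size $\gamma$ with $\E_\infty=\OO_\infty$, such that
$$\Psi(z,\zeta)=\exp(z\zeta)\det\big(1-(\zeta-M)^{-1}(z-X)^{-1}\big)$$
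is a section of $\E(X,M)$ over $\C$ whenever $\zeta$ is not an eigenvalue of $M$. The divisor of $\E(X,M)$ is that of $\det(z-X)$. On the open set of 1), $\E_{x_i}$ is spanned by $1/(z-x_i)+M_{ii}$ and $(z-x_i)\OO_{x_i}$.

3) Write the pair in blocks according to the generalized eigenspaces of $X$. The diagonal blocks are Calogero--Moser pairs, and they determine $(X,M)$. The space $\E(X,M)_x$ is the one attached to the block with eigenvalue $x$.
\end{Thm}

We need a second description of $\E(X,M)$, which goes back to \cite{W1}. Let $T=\bigoplus T_\lambda$ be finite-dimensional, with $T_\lambda\subset\exp(\lambda z)\C[z]$. The monic differential operator with kernel $T$ is $\D_Tf=\Wr(T,f)/\Wr(T)$. Set $\E(T)_x=\D_T\OO_x$ for $x\in\C$, and $\E(T)_\infty=\OO_\infty$. The operator lowers by $\dim T$ every order of vanishing that does not occur in $T$. So $\E(T)$ is an adelic space, and its divisor is that of $\Wr(T)$. If $1\in T$, then $\E(T)=\E(\partial T)$.

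Transposition $(X,M)\mapsto(M^t,X^t)$ exchanges the variables of $\Psi$. Put $\E^*=\E(M^t,X^t)$, and let $m(\zeta)$ be a monic multiple of $\det(\zeta-M)$. Then $m\E^*_\lambda$ has codimension $\mathrm{ord}_\lambda m$ in $\OO_\lambda$. Let $T_\lambda$ be obtained by applying to $\exp(z\zeta)$ the functionals in $\zeta$ that kill $m\E^*_\lambda$. Then
$$\E(X,M)=\E(T).$$
Indeed, $m\Psi=\D\exp(z\zeta)$ for a monic operator $\D$ of order $\deg m$. Applying the functionals shows that $\D=\D_T$. The exponentials span all jets, so $\E(T)\subset\E(X,M)$, and equality follows.

In particular $\Psi$ determines $\E(X,M)$, so by \ref{limit} the bijection in \ref{wilson} is continuous. The following facts are immediate for diagonal $X$ or $M$, and hold everywhere by continuity.
\begin{itemize}
\item Rescaling $z$ acts by $(X,M)\mapsto(tX,t^{-1}M)$.
\item The maps $z\mapsto z/(1-tz)$ induce the vector field
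$$F:\qquad\dot X=X^2,\quad\dot M=e+1-XM-MX.$$
\item For $j\ge0$, the flow of the vector field $F_j:\ \dot X=M^j,\ \dot M=0$ multiplies $\E^*$ by $\exp(t\zeta^{j+1}/(j+1))$. So it acts on $T$ by $\exp(-t\partial^{j+1}/(j+1))$.
\end{itemize}

Let $N_\gamma\subset\CM_\gamma$ be the locus where $M$ is nilpotent. There $\E^*$ has divisor $\gamma\cdot0$. Such spaces form a union of Schubert cells of dimension $\gamma$, so $\dim N_\gamma=\gamma$.

\begin{Thm}\label{rigid}{\bf Lemma}
Let $\gamma>0$, and let $Y\subset N_\gamma$ be a non-empty locally closed complex submanifold to which $F$ is tangent.

1) There are $r'\ge0$ and $s'>0$ with $r'-s'=e$ and $(r'+1)s'=\gamma$. A dense subset of $Y$ consists of spaces $\E(T)$, with $T$ spanned by polynomials of degrees $r'+1,\dots,r'+s'$. The global sections of such a space are $\D_T(\Pol_{r'+s'})$.

2) If all the $F_j$ are also tangent to $Y$, then $\dim Y=\gamma$.
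\end{Thm}

\begin{proof}
A point of $N_\gamma$ is of the form $\E=\E(T)$ with $T\subset\C[z]$ and $1\notin T$. Put $s'=\dim T$. For $N\gg0$, the rational sections of $\E$ over $\C$ of degree at most $N$ form a space of dimension $N+1$, which must be $\D_T(\Pol_{N+s'})$. Hence the degrees of the rational sections over $\C$ are
$$\Delta=\{j-s':\ j\ge0\text{ is not a degree of }T\}.$$

Let $a$ be a general point. Suppose that a rational section of $\E$ over $\PP^1-\{a\}$ has order $o\ne0$ at $a$. Differentiating with respect to $a$ gives one of order $o-1$. After an arbitrarily small motion along $F$, this applies to $a=\infty$. It then says that $\delta\in\Delta$ and $\delta\neq e$ imply $\delta+1\in\Delta$. So the $s'$ integers greater than $-s'$ that are missing from $\Delta$ are $e+1,\dots,e+s'$. This proves 1), since $\gamma=\deg\Wr(T)$.

These $T$ form the open cell of the Grassmannian of $s'$-planes in $\Pol_{r'+s'}$. The Wronskian is $SL_2$-equivariant, so $F$ and $F_0$ act on $T$ through generators of $\mathfrak{sl}_2$. The operators $\partial^j$, $1\le j\le r'+s'$, are extreme weight vectors of the irreducible $\mathfrak{sl}_2$-summands of $\mathfrak{sl}(\Pol_{r'+s'})$. Hence $F$ and the $F_j$ generate this Lie algebra. In case 2), $Y$ therefore contains $\E(T)$ for an open set of $T$. The Wronskian determines $T$ up to finitely many choices \cite{EH1}, so $\dim Y\ge\gamma$.
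\end{proof}

From now on, $\gamma$ is the {\bf least} integer with the property in \ref{start}. Being special is invariant under $PGL_2$. So the special locus in $\CM_\gamma$ has a component $Z$ of dimension at least $\gamma$, and $F$ is tangent to $Z$.

\begin{Thm}\label{claim}{\bf Claim} $Z$ is contained in $N_\gamma$.
\end{Thm}

\begin{proof}
We take blocks with respect to the generalized eigenspaces of $M$, and use the transpose of \ref{wilson} 3). Let $B_k\subset\CM_{\gamma-k}\times\C^*$ be the set of $(X'',M'',\alpha)$ obtained from a special pair by deleting the block of an eigenvalue $\alpha\ne0$ of multiplicity $k$. We first show that
\begin{equation}\label{bound}
\dim B_k\le\gamma-k.
\end{equation}

Use $m=\det(\zeta-M)$ for both $(X,M)$ and $(X'',M'')$. The resulting spaces are
$$T=T'\oplus T_\alpha,\qquad T''=T'\oplus\exp(\alpha z)\Pol_{k-1},$$
with the same $T'$. Write $\D_T=K\D_{T'}$. The kernel $\D_{T'}(T_\alpha)$ of $K$ consists of $\exp(\alpha z)$ times rational functions. Hence
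$$(-\alpha)^{-k}K=\prod_{i=1}^k\Big(1-\frac1\alpha\Big(\partial-\frac{\chi_i'}{\chi_i}\Big)\Big),$$
where the $\chi_i$ are rational functions of degree bounded in terms of $\gamma$. This operator maps $\E(T')$ into $\E(T)$, also at $\infty$.

Consider a sequence with $\alpha\to\infty$. The sizes are bounded, so we may assume that $\E(T)$, $\E(T')$, $\E(T'')$ and the zeros and poles of the $\chi_i$ converge. The operator then tends to the identity away from a finite set. By \ref{limit}, $\lim\E(T')\subset\lim\E(T)$, so the two are equal. The same argument applies to $T''$. Thus $\lim\E(T'')=\lim\E(T)$ is special.

Suppose that a component of $B_k$ has dimension greater than $\gamma-k$. It is invariant under rescaling, so $\alpha$ is not constant on it. Its closure in $\mathbb G_{\gamma-k}\times\PP^1$ then has a fiber over $\infty$ of dimension at least $\gamma-k$. All points $(D,E)$ of this fiber define special spaces. Since $D\ge D(\E)$, a given $\E$ of size $\gamma'$ comes from a family of points of dimension at most $\gamma-k-\gamma'$. So, for some $\gamma'\le\gamma-k$, the special spaces of size $\gamma'$ form a family of dimension at least $\gamma'$. This contradicts the choice of $\gamma$ and proves (\ref{bound}).

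Assume now that, at a general point of $Z$, the matrix $M$ has $l\ge1$ distinct non-zero eigenvalues $\alpha_i$, with blocks $(X_i,M_i)$ of sizes $k_i$. Put $\gamma_0=\gamma-\sum k_i$. The blocks embed a small neighborhood $Z^\circ$ of the point in
$$N_{\gamma_0}\times(\C^*)^l\times N_{k_1}\times\dots\times N_{k_l}.$$
We may assume that $Z^\circ$ is smooth and that all projections have constant rank on it.

By (\ref{bound}), the projection forgetting $N_{k_i}$ has image of dimension at most $\gamma-k_i$. Therefore $\dim Z=\gamma$, and its fibers have the full dimension $k_i$ of $N_{k_i}$. This has two consequences. First, $Z^\circ$ is locally invariant under each translation $X_i\mapsto X_i+\beta$. Second, its image $Y$ in $N_{\gamma_0}\times(\C^*)^l$ has dimension at most $\gamma_0$.

We compute the projection of $F$ to $Y$. On a dense open subset of $\CM_\gamma$ we have $M=\mathrm{diag}(\lambda_a)$, $X_{ab}=1/(\lambda_a-\lambda_b)$ and $X_{aa}=y_a$. Diagonalizing $M+t\dot M$ to first order gives
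$$\dot\lambda_a=e+1-2\lambda_ay_a,\qquad
\dot y_a=y_a^2+\sum_{b\neq a}\frac{\lambda_a+3\lambda_b}{(\lambda_a-\lambda_b)^3}.$$
A diagonal block has the same coordinates $(\lambda_a,y_a)$ as the whole pair. Moreover,
$$\frac{\lambda+3\alpha}{(\lambda-\alpha)^3}=-\sum_{j\ge0}(j+1)(2j+3)\frac{\lambda^j}{\alpha^{j+2}}.$$
By continuity, the projection of $F$ is
$$F-\sum_{j\ge0}(j+1)(2j+3)\Big(\sum_i\frac{k_i}{\alpha_i^{j+2}}\Big)F_j
+\sum_i\Big(e+1-\frac2{k_i}\mathrm{tr}\,X_iM_i\Big)\frac{\partial}{\partial\alpha_i},$$
where $F$ and $F_j$ now refer to $\CM_{\gamma_0}$. This vector is tangent to $Y$.

Translating $X_i$ by $\beta$ does not move the point of $Y$, and changes the vector by $-2\beta\alpha_i\,\partial/\partial\alpha_i$. Hence every $\partial/\partial\alpha_i$ is tangent to $Y$. Locally, then, $Y$ is the product of an open subset of $(\C^*)^l$ and a submanifold $Y_0\subset N_{\gamma_0}$, with
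$$\dim Y_0\le\gamma_0-l.$$
The functions $1$ and $\sum_ik_i\alpha_i^{-j-2}$, $j\ge0$, are linearly independent. So $F$ and all the $F_j$ are tangent to $Y_0$. This contradicts \ref{rigid} 2).
\end{proof}

We can now prove \ref{reduction}. If $\gamma=0$, then $\OO$ is special, and we take $r'=e$, $s'=0$. Otherwise apply \ref{rigid} 1) to the smooth locus of $Z$. As $\dim Z\ge\gamma$, the space $\E(T)$ is special for a general $s'$-plane $T\subset\Pol_{r'+s'}$. So $r'\ge r$, and the space of Wronskians $\Wr(T,f)$, $f\in\Pol_{r'+s'}$, has a relation. By specialization this holds for all $T$.

Let $U$ be the orthogonal of $T$ for the $SL_2$-invariant pairing. Orthogonal subspaces have proportional Wronskians, because the $SL_2$-map $\wedge^k\Pol_m\to\Pol_{k(m+1-k)}$ is unique up to a scalar. The orthogonals of the spaces $T+\C f$ are the hyperplanes of $U$. Hence our space of Wronskians is $V(U)$. \qed

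\section{The case of Brill--Noether number zero}

Let $s_n(r)$ be the least non-negative integer such that, for all $s\ge s_n(r)$, the space $V(U)$ has no relation for general $U\subset\Pol_{r+s}$ of dimension $r+1$. These curves are cuspidal, so Larson's theorem does not apply to them.

\begin{Thm}\label{dual}{\bf Theorem} For $n\ge3$,
$$s_n(r)\le\frac{r^{n-1}}{(n-1)\,n!}\left(1+O\big(r^{-1/(n+5)}\big)\right).$$
\end{Thm}

A {\em position} is a sequence of integers $0\le a_0<\dots<a_r$. We call the indices {\em rows}, with row $r$ at the top. The {\em standard position of height $s$} is $(s,\dots,s+r)$. A {\em step} from one position to the next either raises one $a_i$ by one or is idle. A {\em path} is a finite sequence of steps. If $a_j\le a'_j$ for all $j$, there is a path from $a$ to $a'$: move the rows from the top down.

The {\em weight} of a monomial $I=x_{j_1}\cdots x_{j_n}$ at a position is $a_{j_1}+\dots+a_{j_n}$. Suppose that a positive integer {\em length} is given to each position lying between two steps. Let $\varphi_I$ be a function on the steps that increases, from each step to the next, by the length times the weight of $I$.

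At a step that raises $a_i$ from $k$ to $k+1$, put $\bar u_i=z^k(1+z)$. For every row that does not move, put $\bar u_j=z^{a_j}$. Let $\bar v_j\ne0$ be the Wronskian, with respect to $z\partial$, of the $\bar u_l$ with $l\ne j$. Write $\bar v^I=\bar v_{j_1}\cdots\bar v_{j_n}$.

\begin{Thm}{\bf Definition}
A path separates a set $S$ of monomials of degree $n$ if lengths can be chosen with the following property. For every non-empty $S'\subset S$, all integers $b_I$ and all $\lambda_I\in\C^*$, there is a step $t$ at which $\sum\lambda_I\bar v^I\ne0$, the sum being over those $I\in S'$ that minimize $b_I+\varphi_I(t)$.
\end{Thm}

This property survives prolonging the path or adding a constant to all its coordinates.

\begin{Thm}\label{path}{\bf Lemma}
If a path between the standard positions of heights $0$ and $s$ separates all monomials of degree $n$, then $s_n(r)\le s$.
\end{Thm}

\begin{proof}
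Choose integers $N_1<N_2<\cdots$ whose successive differences are the lengths. Let $U$ be spanned by the polynomials
$$u_j=z^j\prod_t(1+\epsilon^{N_t}z),$$
the product being over the steps that raise row $j$. Define $v_j$ from the $u_l$ as $\bar v_j$ was defined from the $\bar u_l$. Up to a common power of $z$, the $v_j$ are a basis of $V(U)$.

Substitute $\epsilon^{-N_t}z$ for $z$. Then $u_j=\epsilon^{-\varphi_j(t)}(\bar u_j+O(\epsilon))$, where $\varphi_j$ increases by the length times $a_j$. Hence
$$v^I=\epsilon^{\varphi_I(t)+\kappa_t}(\bar v^I+O(\epsilon)),$$
with $\kappa_t$ independent of $I$. A relation over $\C((\epsilon))$, whose non-zero coefficients have leading terms $\lambda_I\epsilon^{b_I}$, would contradict the definition. So there is no relation for general $\epsilon\in\C$. For larger $s$, prolong the path.
\end{proof}

\begin{Thm}\label{join}{\bf Lemma}
Let two consecutive paths separate $S_1$ and $S_2$ respectively. Assume that, at the position where they meet, every monomial of $S_1$ has larger weight than every monomial of $S_2$. Then the composite path separates $S_1\cup S_2$.
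\end{Thm}

\begin{proof}
Keep the lengths on the two paths, and give the common position a large length $\ell$. We may assume that $S'$ meets both sets. Let $m_i(t)$ be the minimum of $b_I+\varphi_I(t)$ over $S'\cap S_i$. Along each path, $m_1-m_2$ varies by an amount bounded independently of $\ell$ and the $b_I$. Across the common position it increases by at least $\ell$. So it is negative on all of the first path or positive on all of the second. On that path only one $S_i$ contributes to the minimum, and the hypothesis applies.
\end{proof}

{\bf Remark} An idle step separates a single monomial. So monomials of distinct weights are separated by a sequence of idle steps. Passing through the position $a_j=(n+1)^j$ shows that $s_n(r)$ is finite.

For $n=2$, treat $j=r,r-1,\dots,0$ in turn: separate the $x_jx_l$ with $l\le j$ by idle steps, and then raise row $j$ by $r-1$. These monomials now outweigh the remaining ones, so $s_2(r)\le r-1$. With \ref{reduction}, this recovers the theorem of \cite{T} over $\C$.
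\bigskip

To reach the constant in \ref{dual}, almost every step must account for $n-1$ monomials. A {\em run} of $\ell$ steps raises one row $i$ from $k_0$ to $k_0+\ell$. For $I=x_{j_1}\cdots x_{j_n}$, put $f_I(y)=(y-a_{j_1})\cdots(y-a_{j_n})$.

\begin{Thm}\label{run}{\bf Lemma}
Let the monomials of $S$ have the same weight and not involve $x_i$. The run separates $S$ if the vectors
$$\Big(\frac{f_I(y)}{f_I(k)f_I(k+1)}\Big)_{k_0\le k<k_0+\ell}\in\mathbb Q[y]^{\ell},\qquad I\in S,$$
are linearly independent.
\end{Thm}

\begin{proof}
The set of minimizing monomials is the same at all steps of the run. Put $A_k=\prod_{l\ne i}(k-a_l)$. At the step from $k$ to $k+1$, Vandermonde's formula shows that for $j\ne i$, up to a factor independent of $j$,
$$\bar v_j=C_jz^{-a_j}\Big(\frac{A_k}{k-a_j}+\frac{zA_{k+1}}{k+1-a_j}\Big)
=C_jz^{-a_j}\frac{(A_k+zA_{k+1})(y-a_j)}{(k-a_j)(k+1-a_j)}.$$
Here $C_j\ne0$ does not depend on $k$, and $y=k+A_k/(A_k+zA_{k+1})$ is a coordinate on $\PP^1$. Multiplying $n$ such expressions gives the result.
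\end{proof}

By the remark, we may assume that $r$ is large. Put $q=\lfloor r^{1/(n+5)}\rfloor$, and choose a prime $p$ with $q^{n+1}\le p\le2q^{n+1}$.

\begin{Thm}\label{digits}{\bf Lemma}
There are disjoint sets of integers $G_0,\dots,G_{n-1}$ in $[1,p-2]$ with the following properties.

1) $|G_0|=p(1+O(1/q))$, and $t+1\notin G_1\cup\dots\cup G_{n-1}$ for all $t\in G_0$.

2) $|G_1|=q$ and $|G_1|\cdots|G_{n-1}|=(n-1)p(1+O(1/q))$.

3) The sums $g_1+\dots+g_{n-1}$, with $g_l\in G_l$, lie in an interval of length less than $p$.

4) The polynomials $(y-g_1)\cdots(y-g_{n-1})$ attached to the tuples with a given sum are linearly independent modulo $p$.
\end{Thm}

\begin{proof}
Put $\sigma=q^{n-2}$ and $H=\lfloor p/\sigma\rfloor-n$. Take
\begin{align*}
G_l&=\{l\sigma+iq^{l-1}:\ 0\le i<q\}\qquad(1\le l\le n-2),\\
G_{n-1}&=\{(n-1+i)\sigma+\delta:\ 0\le i<H,\ \delta\in\{0,q^0,\dots,q^{n-3}\}\}.
\end{align*}
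Let $G_0$ consist of the $t\in[1,p-2]$ such that neither $t$ nor $t+1$ lies in one of these sets. Then 1), 2) and 3) are clear.

A tuple with sum $w$ is determined by $\delta$: its first $n-2$ entries record the digits in base $q$ of $w-\delta$ modulo $\sigma$. Let $y_l\in G_l$ record the $l$-th digit of $w$, counting from the units. Subtracting $q^{l-1}$ changes this digit and keeps the lower ones. So, modulo $p$, the polynomial with $\delta=q^{l-1}$ vanishes at $y_1,\dots,y_{l-1}$ and not at $y_l$. The one with $\delta=0$ vanishes at all the $y_l$. This proves 4).
\end{proof}

Divide the rows into $q$ {\em groups} of consecutive rows, each with at most $b=\lceil(r+1)/q\rceil$ elements. Note that $p/b=O(q^{-3})$. A {\em cell} is the set of monomials with a prescribed degree in each group. It is {\em multilinear} if all these degrees are $0$ or $1$. Put
$$h=qb^{n-1}/p+pb^{n-2}.$$

\begin{Thm}\label{cell}{\bf Claim}
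Each cell is separated by a path between standard positions whose heights differ by at most $R/(r+1-nb)+O(qh)$. Here $R=O(b^n)$ for every cell, and
$$R=\frac{b^n}{n-1}(1+O(1/q))$$
for a multilinear cell.
\end{Thm}

\begin{pf}
\end{pf}
\begin{proof}
Call the groups occurring in the cell {\em active}, and the remaining rows {\em spare}. We shall describe a {\em schedule}. It consists of initial coordinates for the active rows, followed by a list of instructions of two kinds:
\begin{itemize}
\item steps of active rows, keeping the rows within each group in order;
\item runs of $O(r)$ steps, to be made by any spare row, beginning and ending at multiples of $p$.
\end{itemize}
All active coordinates will be $O(h)$, and the runs will have at most $R$ steps in total. Translating a group changes all weights in the cell equally. Accordingly, the schedule will separate the cell even if groups are translated by multiples of $p$ between instructions.

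We first turn such a schedule into a path. Take a multiple $\Gamma=O(h)$ of $p$ larger than $r$ and than all coordinates in the schedule. Move the $\nu$-th group into $[\nu\Gamma,(\nu+1)\Gamma)$, translating the initial coordinates by $\nu\Gamma$ if the group is active. Then go through the groups from the top down, raising each by a multiple $K$ of $p$. An active group is raised between two instructions. Spare rows are raised one at a time, from the top, and the one being raised makes the runs, with the active steps inserted between them.

The rows stay in order throughout. There are at least $r+1-nb$ spare rows, and each has room for runs totalling $K-O(r)$ steps. So $K=R/(r+1-nb)+O(r)$ suffices. We finish at the standard position of height $(q+1)\Gamma+K$.

\smallskip
{\em A schedule for any cell.} Start with $a_j=j$. Write monomials with $j_1\ge\dots\ge j_n$, and treat the prefixes $(j_1,\dots,j_{n-2})$ in decreasing lexicographic order. Let $a^{[j]}$ be obtained from the initial coordinates by adding $n(r+1)$ in the rows $\ge j$. Among monomials with given $j_1,\dots,j_{l-1}$, those with $j_l=j$ outweigh those with $j_l<j$ at $a^{[j]}$. After each prefix, pass through a translate of $a^{[j_l]}$, where $l$ is the first place at which the next prefix differs. By \ref{join}, it is then enough to separate the monomials with a given prefix.

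As $j$ decreases, $a^{[j]}$ increases. So a further translation by $n(r+1)$ is needed at most twice for each change of $(j_1,\dots,j_{n-3})$. The coordinates are therefore $O(rb^{n-3})=O(h)$.

Treat the monomials with a given prefix by decreasing weight, again using \ref{join}. Those of one weight, say $c$ in number, have disjoint pairs $\{j_{n-1},j_n\}$. A non-trivial combination of the $c$ functions $1/((k-a_{j_{n-1}})(k-a_{j_n}))$ of $k$ thus has fewer than $2c$ zeros. Setting $y=k+1$ in \ref{run}, we see that any run of at least $2c$ steps separates these monomials. Rounding up to multiples of $p$ gives $R=O(b^n+prb^{n-2})=O(b^n)$.

\smallskip
{\em A schedule for a multilinear cell.} Let $J_0,\dots,J_{n-1}$ be the active groups. Place the rows of $J_0$ at the smallest positive integers with residues modulo $p$ in $G_0$. They lie below $b(1+O(1/q))$. For $l\ge1$, cut $J_l$ into consecutive {\em batches} of $|G_l|$ rows, the last possibly incomplete, and place the $\nu$-th batch in $G_l+\nu p$. A {\em patch} consists of the monomials that use one specified batch from each of $J_1,\dots,J_{n-1}$.

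Go through the patches in nested loops, with $J_{n-1}$ outermost and $J_1$ innermost. The loop for $J_l$ takes its batches from the top down. For each batch it executes the inner loops, and then raises the batch by a multiple $\Lambda_l$ of $p$. A completed loop only translates its group. So we can take $\Lambda_1=O(b)$, and $\Lambda_l=O(pb)$ for $l\ge2$, in such a way that the monomials using the raised batch outweigh those left in that loop. By \ref{join}, it is enough to separate each patch in its turn.

By \ref{digits} 2), the loop for $J_1$ is executed $O(qb^{n-2}/p)$ times. Each of the others is executed $O(b^{n-3})$ times. Hence all coordinates are $O(h)$.

Treat each patch by decreasing weight, with one run of $p$ steps for each weight. A patch has at most $b(1+O(1/q))$ weights, and the number of patches is at most
$$\prod_{l=1}^{n-1}\Big\lceil\frac b{|G_l|}\Big\rceil=\frac{b^{n-1}}{(n-1)p}(1+O(1/q)).$$
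This gives the stated value of $R$.

It remains to check the hypothesis of \ref{run} for the monomials of one weight in one patch. Write $I=x_jI'$ with $j\in J_0$, and let $t(I)\in G_0$ be the residue of $a_j$. Keep only the components $k=k_0+t$ with $t\in G_0$. For these, $f_{I'}(k)f_{I'}(k+1)$ is prime to $p$, by \ref{digits} 1).

Multiply the vector of $I$ by $k_0+t(I)-a_j$, a non-zero multiple of $p$. It becomes $p$-integral. Modulo $p$, its component $t(I)$ is a non-zero multiple of $f_I(y)$, and its components other than $t(I)$ and $t(I)-1$ vanish.

Take a linear dependence modulo $p$, and let $t$ be the largest value of $t(I)$ occurring in it. The component $t$ gives a dependence among the $f_I$ with $t(I)=t$. For these monomials, the weights of the $I'$ are congruent modulo $p$, hence equal by \ref{digits} 3). Since $f_I\equiv(y-t)f_{I'}$, this contradicts \ref{digits} 4).
\end{proof}

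We now prove \ref{dual}. In a standard position, raise by $n(r+1)$ all groups from some group upwards. A monomial with more factors in these groups then outweighs one with fewer. Any collection of two or more cells can be split into two non-empty parts in this way. By \ref{join} and induction, the paths of \ref{cell} can be joined, in a suitable order, into one path separating all monomials. Each junction adds $O(r)$ to the height.

There are at most $q^n/n!$ multilinear cells and $O(q^{n-1})$ others. So \ref{path} gives
$$s_n(r)\le\frac{(qb)^n}{(n-1)\,n!\,(r+1-nb)}(1+O(1/q))+O(q^{n+1}h).$$
Both $qb$ and $r+1-nb$ equal $r(1+O(1/q))$. Moreover,
$$q^{n+1}h=O\big(r^{n-1}(q^3/p+q^3p/r)\big)=O(r^{n-1}/q).$$
This proves \ref{dual}. \qed

\section{The degree bound and counterexamples in higher degree}

Suppose that the general curve of genus $g$ has a line bundle $L$ of degree $d$ with $\mu_n(L)$ not injective. By \ref{reduction}, there are $r',s'$ with
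$$g-d\le s'<s_n(r'),\qquad(r'+1)s'\le g.$$
If $s'\ge c_ng^{1-1/n}$, then $r'\le g^{1/n}/c_n$, and \ref{dual} gives
$$s'\le c_n^n(r')^{n-1}+O\big((r')^{n-1-1/(n+5)}\big)\le c_ng^{1-1/n}\left(1+O\big(g^{-1/(n(n+5))}\big)\right).$$
So $g-d$ is bounded by the right hand side in all cases. This is the lower bound for $d_n(g)$ in \ref{main}.

For \ref{cor}, put $s=g-d+r$. As $0\le\rho\le r$, we have $s\ge0$ and $(r+2)(s+1)>g$. If some $g^r_d$ has a relation, then necessarily $(r',s')=(r,s)$ in \ref{reduction}. Thus $s<s_n(r)$, and
$$nd+1-g\le(n-1)(r+1)s+2nr+1\le\frac{r^n}{n!}\left(1+O\big(r^{-1/(n+5)}\big)\right).$$
This contradicts the hypothesis if $A$ is large enough.

The following example gives the upper bound for $d_n(g)$ and completes the proof of \ref{main}.

\begin{Thm}\label{example}{\bf Example}
Let $n\ge3$. Every curve of large genus $g$ has a line bundle $L$ of degree $g-c_ng^{1-1/n}+O(g^{1-2/n})$ such that $\mu_n(L)$ is not injective.
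\end{Thm}

\begin{proof}
Take $r=\lceil g^{1/n}/c_n\rceil$, $s=\lfloor g/(r+1)\rfloor$ and $d=g+r-s$. Since $n\ge3$, the degree $d$ has the stated form. The Brill--Noether number is non-negative, so some $L$ of degree $d$ has at least $r+1$ sections. For large $g$ we have $d<g$ and $nd>2g-2$. Therefore
$$\dim S^n(H^0(C,L))>\frac{r^n}{n!}\ge(n-1)g\ge nd+1-g=h^0(C,L^n).\qedhere$$
\end{proof}

\end{document}
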